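\documentclass[a4paper,reqno,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{settings}[theorem]{Settings}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\gldim}{gl.dim}
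\DeclareMathOperator{\pdim}{proj.dim}

\begin{document}

\title[An elementary approach to NCCRs of Hibi rings]{An elementary approach to non-commutative crepant resolutions of Hibi rings with class group $\ZZ^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13C14, 16S38; Secondary 06A11, 14M25.}
\keywords{Non-commutative crepant resolutions, Hibi rings, Koszul complexes}

\begin{abstract}
We give a short proof of Nakajima's theorem that every Gorenstein Hibi ring with class group $\ZZ^2$ admits a splitting non-commutative crepant resolution (= NCCR), given by an explicit rectangle of divisor classes.
A counting argument in the Hasse diagram provides suitable coordinates on the class group. In these coordinates, the same Koszul complexes control both the global dimension and the Cohen-Macaulay property.
The proof needs no classification of posets or modules, and no sheaf cohomology, local cohomology or derived categories.
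\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

The subject of this paper is the existence of non-commutative crepant resolutions for a class of toric rings. We start from the definition, which is due to Van den Bergh \cite{VdB2}.

\begin{definition}
\label{def_NCCR}
A \emph{non-commutative crepant resolution} (= \emph{NCCR}) of a Cohen-Macaulay (= CM) normal domain $R$ is an algebra $\Lambda=\End_R(M)$, with $M\neq0$ finitely generated and reflexive, which is maximal Cohen-Macaulay (= MCM) over $R$ and satisfies $\gldim\Lambda_\fkp=\dim R_\fkp$ for every prime ideal $\fkp$ of $R$.
It is called \emph{splitting} when $M$ decomposes into reflexive modules of rank one.
\end{definition}

\begin{remark}
\label{rem_NCCR}
Suppose that $R$ is a Gorenstein normal domain of finite type over a field, and that $\Lambda$ is MCM. Then the condition on the localizations is equivalent to $\gldim\Lambda<\infty$ (see \cite[Lemma~4.2]{VdB2}, \cite[Lemma~2.23]{IW}). We will use the definition in this form.
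\end{remark}

A Gorenstein toric ring is known to have a splitting NCCR if its class group has rank one \cite{VdB2,Tom}, if it has dimension three \cite{Bro}, or if it comes from a quasi-symmetric representation \cite{SpVdB}.
For class group $\ZZ^2$ there is an example with no splitting NCCR (see \cite{SpVdB_toric}).
Nakajima showed that no such example occurs among Hibi rings, the toric rings attached to finite partially ordered sets (= posets). Our purpose is to give a simpler proof of his result.

\begin{theorem}[{\cite[Theorems~1.4 and 3.3]{Nak}; see Theorem~\ref{main_thm}}]
\label{main_intro}
Every Gorenstein Hibi ring $R$ with $\Cl(R)\cong\ZZ^2$ has a splitting NCCR. It is given by the sum of the divisorial ideals whose classes lie in an explicit rectangle in $\ZZ^2$.
\end{theorem}

We are aware of two earlier proofs. The original one \cite{Nak} sorts the posets into five families. For each family, it determines all rank one MCM modules, mostly by the criterion of \cite{VdB1}. It then bounds the global dimension using the description of the conic classes \cite{HiN,Mat} and the general machinery of \v{S}penko and Van den Bergh \cite{SpVdB}.

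The second proof, which is the closest to ours, is due to Hanihara and Nakajima \cite{HaN}. They recover Theorem~\ref{main_intro} from a result on total spaces of vector bundles over products of projective spaces \cite[Theorem~5.6]{HaN}, and the gradings in Settings~\ref{set_toric} below are a special case of theirs. They show that Beilinson's tilting bundle pulls back to a tilting bundle on the total space and that its endomorphism algebra is Calabi--Yau. The NCCR is then obtained from the structure theory of module-finite Calabi--Yau algebras.

Our proof takes place in a $\ZZ^2$-graded polynomial ring $S$ with $S_0=R$, and has three steps.
\begin{enumerate}[\rm (1)]
\item By counting edges in the Hasse diagram, we arrange that each variable has degree $(1,0)$, degree $(0,1)$, or degree $\le(0,0)$ (Lemma~\ref{lem_cycles}).
\item The Koszul complexes on these three groups of variables show that the graded simple modules of the endomorphism ring have finite projective dimension (Proposition~\ref{prop_gldim}).
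\item The modules in the rectangle are MCM, being summands of $R$ under a Frobenius-type map. The first two Koszul complexes carry this property over to all differences of classes in the rectangle (Proposition~\ref{prop_MCM}).
\end{enumerate}
Besides Remark~\ref{rem_NCCR} and the basic properties of Hibi rings, we quote only Hochster's theorem, the depth lemma, and the usual formula for the global dimension of a graded algebra.

Several ingredients are borrowed. Koszul complexes were used to bound such global dimensions in \cite{VdB2,SpVdB}, and the induction in Step~1 of Proposition~\ref{prop_gldim} is the one in \cite[Subsection~3.2]{Nak} (see also \cite{HiN}). Lemma~\ref{lem_frobenius} is an instance of the well-known argument that conic modules are MCM \cite{SmVdB,BG}. We prove these statements in full. The savings come from step (1), from resolving the simple modules directly in step (2), and from reusing the Koszul complexes in step (3).

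\medskip

The paper is organized as follows. Section~\ref{sec_preliminary} describes toric rings and Hibi rings in terms of graded polynomial rings. In Section~\ref{sec_HibiZ2}, we choose the coordinates, state the main theorem precisely, and prove it up to one statement on rank one MCM modules. That statement is proved in Section~\ref{sec_MCM}.

\subsection*{Notation and Conventions}
The base field $\kk$ is arbitrary. We write $\ep_1,\dots,\ep_r$ for the standard basis of $\ZZ^r$, compare elements of $\ZZ^r$ coordinatewise, and put $s(a)\coloneqq a_1+\cdots+a_r$ for $a\in\ZZ^r$. The shift of a $\ZZ^r$-graded module $N$ is given by $N(-a)_b=N_{b-a}$. Modules over non-commutative rings are left modules.

\section{Preliminaries}
\label{sec_preliminary}

\subsection{Preliminaries on toric rings}
\label{subsec_toric}

We will need the following situation only for $r=2$, but the arguments do not depend on $r$.

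\begin{settings}
\label{set_toric}
Let $S$ be a $\ZZ^r$-graded polynomial ring over $\kk$, whose finite set of variables is a disjoint union $X_1\sqcup\cdots\sqcup X_r\sqcup Y$ such that
\begin{enumerate}[\rm (a)]
\item $X_i$ consists of $n_i\ge2$ variables of degree $\ep_i$,
\item every variable in $Y$ has degree in $\{0,-1\}^r$,
\item the product $\pi$ of all variables has degree $0$.
\end{enumerate}
We put
\[
R\coloneqq S_0,\qquad
\calL\coloneqq\{c\in\ZZ^r\mid 0\le c_i<n_i\text{ for all }i\},\qquad
M_\calL\coloneqq\bigoplus_{c\in\calL}S_c.
\]
\end{settings}

The exponent vectors of the monomials in $R$ are the non-negative vectors of a lattice, so they form a normal affine monoid. By Hochster's theorem, the algebra of such a monoid is a CM normal domain (see \cite[Theorems~6.1.4 and 6.3.5]{BH}).

\begin{lemma}
\label{lem_hom}
For $a,b\in\ZZ^r$, multiplication gives an isomorphism $S_{b-a}\cong\Hom_R(S_a,S_b)$. Moreover, $S_a$ is a finitely generated reflexive $R$-module of rank one.
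\end{lemma}

\begin{proof}
Fix a variable $z$. By (a)--(c), there are $n_i\ge2$ variables whose degree has $i$-th coordinate $-1$. Hence a large power of the product of the variables in $Y\setminus\{z\}$ has degree $\le a$. Multiplying it by variables from the sets $X_i\setminus\{z\}$, we get a monomial of degree $a$ which is not divisible by $z$. Thus, for every $a$, we have $S_a\neq0$, and the monomials in $S_a$ have no common factor.

Take $0\neq w\in S_{-a}$. Multiplication by $w$ identifies $S_a$ with a non-zero ideal of $R$. For $\psi\in\Hom_R(S_a,S_b)$ and $f,g\in S_a$, we have $wf\psi(g)=\psi(wfg)=wg\psi(f)$. So $\psi$ is multiplication by an element $h$ of the fraction field of $S$. The denominator of $h$ in lowest terms divides every monomial in $S_a$. Therefore $h\in S$, and hence $h\in S_{b-a}$. This proves the first assertion. Applying it twice with $b=0$ shows that $S_a$ is reflexive.
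\end{proof}

\subsection{Preliminaries on Hibi rings}
\label{subsec_Hibi}

Let $P$ be a finite poset, and let $\widehat P$ be obtained by adjoining a new least element $\hat0$ and a new greatest element $\hat1$. The \emph{Hasse diagram} $\calH$ is the connected simple graph on $\widehat P$ whose edges are the covering relations. We denote its set of edges by $E$. Let $\sfM$ be the lattice of functions $f\colon\widehat P\to\ZZ$ with $f(\hat1)=0$, and define an injective map
\[
\sigma\colon\sfM\longrightarrow\ZZ^E,\qquad
\sigma(f)_e\coloneqq f(\text{lower end of }e)-f(\text{upper end of }e).
\]
The \emph{Hibi ring} $\kk[P]$ is the algebra of the monoid $\{f\in\sfM\mid\sigma(f)\ge0\}$. We recall two classical facts.
\begin{itemize}
\item The ring $\kk[P]$ is Gorenstein exactly when $P$ is \emph{pure}, which means that its maximal chains are of equal length \cite{Hibi}.
\item Sending each edge to the corresponding prime divisor gives $\ZZ^E/\sigma(\sfM)\cong\Cl(\kk[P])$. This group is free of rank $r=|E|-|\widehat P|+1$ \cite{HHN}.
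\end{itemize}

Paths and cycles in $\calH$ have no repeated vertices, and come with a direction of travel. We identify a path or cycle $C$ with the function on $E$ whose value $C(e)$ is $1$ if $C$ ascends $e$, is $-1$ if $C$ descends $e$, and is $0$ otherwise. We say that cycles $C_1,\dots,C_r$ form a \emph{cycle basis} if the homomorphism
\[
\beta\colon\ZZ^E\longrightarrow\ZZ^r,\qquad e\longmapsto\beta_e\coloneqq(C_1(e),\dots,C_r(e))
\]
is surjective with kernel $\sigma(\sfM)$. This property of $r$ cycles depends only on the lattice that they span.

For example, choose a spanning tree, let $e_1,\dots,e_r$ be the remaining edges, and let $C_i$ be the \emph{fundamental cycle} which ascends $e_i$ and returns through the tree. Every element of $\ZZ^E$ agrees on the tree with a unique $\sigma(f)$, so $\ZZ^E=\sigma(\sfM)\oplus\bigoplus_i\ZZ e_i$. The map $\beta$ vanishes on $\sigma(\sfM)$ by telescoping, and sends $e_i$ to $\ep_i$. Thus the fundamental cycles form a cycle basis.

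A cycle basis identifies $\Cl(\kk[P])$ with $\ZZ^r$, and $\sigma$ then gives an identification
\begin{equation}
\label{eq_cox}
\kk[P]=S_0,\qquad\text{where } S\coloneqq\kk[z_e\mid e\in E]\text{ and }\deg z_e\coloneqq\beta_e.
\end{equation}

\section{Splitting NCCRs of Hibi rings with class group $\ZZ^2$}
\label{sec_HibiZ2}

We first choose coordinates on the class group. Let us call a cycle basis $C_1,C_2$ \emph{admissible} if every edge common to the two cycles is descended by both.

\begin{lemma}
\label{lem_cycles}
If $\Cl(\kk[P])\cong\ZZ^2$, then $\calH$ has an admissible cycle basis.
\end{lemma}

\begin{proof}
Take the two fundamental cycles of a spanning tree. If they have no common edge, we are done. Otherwise their intersection is a path, being the intersection of two paths in a tree. Their union $\Theta$ then consists of three paths which have the same two ends and are otherwise disjoint. Call an inner vertex of one of these paths a \emph{valley} (resp.\ a \emph{peak}) if it is the lower (resp.\ upper) end of both of its edges in $\Theta$.

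Each of $\calH$ and $\Theta$ has one more edge than it has vertices. So the number $t$ of vertices outside $\Theta$ equals the number of edges outside $\Theta$. Every vertex except $\hat0$ is the upper end of some edge. If the vertex is a valley or lies outside $\Theta$, then this edge lies outside $\Theta$. Hence
\[
t+\#\{\text{valleys}\}-1\le t,
\]
and there is at most one valley. Symmetrically, there is at most one peak.

One of the three paths, say $\gamma_0$, therefore has neither a valley nor a peak, and so it is a chain. Direct $\gamma_0$ and the other two paths $\gamma_1,\gamma_2$ from the bottom of $\gamma_0$ to its top. The common edges of the cycles $\gamma_1-\gamma_0$ and $\gamma_2-\gamma_0$ are those of $\gamma_0$, and both cycles descend them. Up to sign, the only other cycle in $\Theta$ is their difference. So they span the same lattice as the two fundamental cycles, and form a cycle basis.
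\end{proof}

We can now state the main theorem precisely.

\begin{theorem}
\label{main_thm}
Let $R=\kk[P]$ be a Gorenstein Hibi ring whose class group is $\ZZ^2$. Take any admissible cycle basis $C_1,C_2$, write $R=S_0$ as in \eqref{eq_cox}, and let $n_i$ be the number of edges which $C_i$ ascends. Put
\[
\calL=\{(c_1,c_2)\in\ZZ^2\mid 0\le c_1\le n_1-1,\ 0\le c_2\le n_2-1\},
\qquad M_\calL=\bigoplus_{c\in\calL}S_c.
\]
Then $\End_R(M_\calL)$ is a splitting NCCR of $R$.
\end{theorem}

Theorem~\ref{main_intro} follows from this and Lemma~\ref{lem_cycles}. Before turning to the proof, we check that we obtain the same modules as \cite{Nak}. This comparison is not used later.

\begin{example}
\label{ex_five}
Write $u\xrightarrow{k}v$ for a chain of $k$ edges going up from $u$ to $v$. For each of the five families in \cite[Theorem~3.3]{Nak}, the Hasse diagram is the union of the chains in the corresponding row below, and these chains meet only at their named ends.
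\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c||c|c|c|c|c}
\beta_e&(1,0)&(0,1)&(-1,0)&(0,-1)&(-1,-1)\\ \hline
\text{(I)}&\hat0\xrightarrow{m+n+2}\hat1&u\xrightarrow{n+1}\hat1&\hat0\xrightarrow{m+1}u&&u\xrightarrow{n+1}\hat1\\
\text{(II)}&\hat0\xrightarrow{\ell+m+1}v&u\xrightarrow{m+n+1}\hat1&\hat0\xrightarrow{\ell+1}u&v\xrightarrow{n+1}\hat1&u\xrightarrow{m}v\\
\text{(III)}&\hat0\xrightarrow{\ell+m+n+2}\hat1&u\xrightarrow{m}v&\hat0\xrightarrow{\ell+1}u,\ v\xrightarrow{n+1}\hat1&&u\xrightarrow{m}v\\
\text{(IV)}&\hat0\xrightarrow{m+1}u&u\xrightarrow{n+1}\hat1&\hat0\xrightarrow{m+1}u&u\xrightarrow{n+1}\hat1&\\
\text{(V)}&\hat0\xrightarrow{n+2}\hat1&\hat0\xrightarrow{n+2}\hat1&&&\hat0\xrightarrow{n+2}\hat1
\end{array}
\]
The coordinates in \cite{Nak} come from a spanning tree which omits one edge from each of the first two chains in the row. Its fundamental cycles give the degrees $\beta_e$ shown at the top, so they are admissible. The numbers $n_1,n_2$ are the lengths of the first two chains. Thus the corner $(n_1-1,n_2-1)$ of $\calL$ is, respectively,
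\[
(m+n+1,n),\quad(\ell+m,m+n),\quad(\ell+m+n+1,m-1),\quad(m,n),\quad(n+1,n+1).
\]
These are exactly the rectangles of \cite[Theorem~3.3]{Nak}. The sign convention for modules of covariants does not matter here: $-\calL$ is a translate of $\calL$, so it gives the same endomorphism ring by Lemma~\ref{lem_hom}.
\end{example}

\subsection{Koszul complexes and the global dimension}
\label{subsec_gldim}

In this subsection we work in Settings~\ref{set_toric}. For $a\in\ZZ^r$, the Koszul complex on the variables $X_i$, shifted by $-a$, is
\[
K_{i,a}\colon\quad
0\to S(-a-n_i\ep_i)\to\cdots\to S(-a-t\ep_i)^{\oplus\binom{n_i}{t}}\to\cdots\to S(-a)\to0.
\]

\begin{lemma}
\label{lem_koszul}
The complex $K_{i,a}$ is exact in every degree $b\in\ZZ^r$ with $b_i>a_i$.
\end{lemma}

\begin{proof}
Its only possible homology in degree $b$ is $(S/(X_i))_{b-a}$. This vanishes, since the degree of a variable outside $X_i$ has $i$-th coordinate $\le0$.
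\end{proof}

We also recall a standard fact (see e.g., \cite[Section~3]{RR}). Let $\Lambda$ be a non-negatively graded $\kk$-algebra with finite dimensional components, whose degree zero part is $\kk\times\cdots\times\kk$, and let $\Lambda_+$ be its positive part. Then
\begin{equation}
\label{eq_gldim}
\gldim\Lambda=\pdim_\Lambda(\Lambda/\Lambda_+).
\end{equation}
Indeed, tensoring the minimal graded bimodule resolution of $\Lambda$ with any module gives a projective resolution of that module, and for $\Lambda/\Lambda_+$ this resolution is minimal.

\begin{proposition}
\label{prop_gldim}
In Settings~\ref{set_toric}, the algebra $\Lambda\coloneqq\End_R(M_\calL)$ has finite global dimension.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_hom}, $\Lambda$ is the algebra of $\calL\times\calL$ matrices whose $(b,a)$-entry lies in $S_{b-a}$. Letting matrices act on columns, we get an exact functor
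\[
F(N)\coloneqq\bigoplus_{b\in\calL}N_b
\]
from $\ZZ^r$-graded $S$-modules to $\Lambda$-modules. For $a\in\ZZ^r$, put $Q_a\coloneqq F(S(-a))$ and $V_a\coloneqq F(\kk(-a))$, where $\kk$ is the quotient of $S$ by all variables. Note that $V_a=0$ if $a\notin\calL$. For $a\in\calL$, the module $Q_a$ is the $a$-th column of $\Lambda$, and hence is projective.

Grade $\Lambda$ by the total degree of polynomials. Its degree zero part consists of the diagonal matrices over $\kk$, and $\Lambda/\Lambda_+=\bigoplus_{a\in\calL}V_a$. By \eqref{eq_gldim}, it suffices to show that each $V_a$ has finite projective dimension.

\smallskip
\noindent\emph{Step 1. We have $\pdim Q_a<\infty$ for all $a$ in $\calN\coloneqq\{a\in\ZZ^r\mid a_i<n_i\text{ for all }i\}$.}

We use descending induction on $s(a)$, which is bounded above on $\calN$. If $a\in\calL$, then $Q_a$ is projective. Otherwise $a_i<0$ for some $i$, and $F(K_{i,a})$ is exact by Lemma~\ref{lem_koszul}. It resolves $Q_a$ by direct sums of the modules $Q_{a+t\ep_i}$ with $1\le t\le n_i$. Since $a_i+t<n_i$, the induction hypothesis applies to all of them.

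\smallskip
\noindent\emph{Step 2. We have $\pdim V_a<\infty$ for all $a\in\calL$.}

Let $A\coloneqq S/(Y)$. Apply $F$ to the Koszul resolution of $A(-a)$. The variables in $Y$ have degrees $\le0$, so we get a finite resolution of $F(A(-a))$ by direct sums of modules $Q_b$ with $b\le a$. These $b$ lie in $\calN$, and Step~1 gives $\pdim F(A(-a))<\infty$.

Let $\fkn\subset A$ be the ideal generated by the variables, and consider the exact sequence
\[
0\to F(\fkn(-a))\to F(A(-a))\to V_a\to0.
\]
Each variable of $A$ has one of the degrees $\ep_i$, so $\fkn^j/\fkn^{j+1}$ is a direct sum of modules $\kk(-c)$ with $s(c)=j$. Also $F(\fkn^j(-a))=0$ for $j\gg0$, because $\calL$ is finite. Hence $F(\fkn(-a))$ has a finite filtration whose quotients are modules $V_b$ with $b\in\calL$ and $s(b)>s(a)$. The claim follows by descending induction on $s(a)$.
\end{proof}

\subsection{Proof of the main theorem}
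\label{subsec_proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
We check that $S$ satisfies Settings~\ref{set_toric} with $r=2$. Since the cycle basis is admissible, each of the $n_i$ edges ascended by $C_i$ has degree $\ep_i$. The remaining edges have degrees in $\{0,-1\}^2$.

Since $R$ is Gorenstein, $P$ is pure. So for $p\in\widehat P$, all saturated chains from $p$ to $\hat1$ have the same length $f(p)$. Then $\sigma(f)=(1,\dots,1)$, which means that $\deg\pi=0$. In other words, $C_i$ descends as many edges as it ascends, and has $2n_i$ edges in total. A cycle has at least three edges, so $n_i\ge2$.

By Lemma~\ref{lem_hom}, $M_\calL$ is a direct sum of rank one reflexive modules, and
\[
\End_R(M_\calL)\cong\bigoplus_{a,b\in\calL}S_{b-a}.
\]
This algebra has finite global dimension by Proposition~\ref{prop_gldim}. Since $-n_i<b_i-a_i<n_i$ for $a,b\in\calL$, it is MCM by Proposition~\ref{prop_MCM} below. By Remark~\ref{rem_NCCR}, it is a splitting NCCR.
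\end{proof}

\section{Rank one MCM modules}
\label{sec_MCM}

It remains to show that the modules $S_{b-a}$ with $a,b\in\calL$ are MCM. We work in Settings~\ref{set_toric}, and begin with the classes in $\calL$ itself.

\begin{lemma}
\label{lem_frobenius}
For every $c\in\calL$, the $R$-module $S_c$ is MCM.
\end{lemma}

\begin{proof}
Let $q\coloneqq n_1\cdots n_r$, and let $\varphi\colon S\to S$ be the injective $\kk$-algebra map raising each variable to its $q$-th power. The ring $R$ is CM and is finite over its subring $\varphi(R)\cong R$. A system of parameters of $\varphi(R)$, homogeneous for the total degree, is therefore a regular sequence on $R$. Thus $R$ is an MCM $\varphi(R)$-module.

Sorting monomials by their exponent vectors modulo $q$ decomposes $R$ into a direct sum of $\varphi(R)$-modules. Let $\pi_i$ be the product of the variables in $X_i$, and put
\[
u\coloneqq\pi^{q-1}\prod_{i=1}^r\pi_i^{-qc_i/n_i}.
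\]
Each $qc_i/n_i$ is an integer between $0$ and $q-1$. So $u$ is a monomial with all exponents between $0$ and $q-1$, and $\deg u=-qc$. The monomials of $S$ whose exponent vector is congruent to that of $u$ are the products $u\varphi(v)$ with $v$ a monomial. Such a product lies in $R$ exactly when $\deg v=c$. Hence $u\varphi(S_c)$ is a direct summand of the $\varphi(R)$-module $R$, and so it is MCM. Under the isomorphism $\varphi(R)\cong R$, this summand corresponds to $S_c$.
\end{proof}

\begin{proposition}
\label{prop_MCM}
If $-n_i<c_i<n_i$ for all $i$, then the $R$-module $S_c$ is MCM.
\end{proposition}

\begin{proof}
We use descending induction on $s(c)$. If $c\ge0$, then Lemma~\ref{lem_frobenius} applies. Otherwise choose $i$ with $c_i<0$. Since $c_i+n_i>0$, Lemma~\ref{lem_koszul} shows that $K_{i,0}$ is exact in degree $c+n_i\ep_i$. This gives an exact sequence of $R$-modules
\[
0\to S_c\to S_{c+\ep_i}^{\oplus n_i}\to\cdots\to S_{c+t\ep_i}^{\oplus\binom{n_i}{t}}\to\cdots\to S_{c+n_i\ep_i}\to0.
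\]
For $1\le t\le n_i$ we have $-n_i<c_i+t<n_i$, so all terms after $S_c$ are MCM by the induction hypothesis. By the depth lemma \cite[Proposition~1.2.9]{BH}, the kernel of a surjection between MCM modules is MCM or zero. Applying this repeatedly, starting from the right end of the sequence, we conclude that $S_c$ is MCM.
\end{proof}

\begin{thebibliography}{\v{S}pVdB2}

\bibitem[Bro]{Bro} N. Broomhead, \emph{Dimer models and Calabi-Yau algebras}, Mem. Amer. Math. Soc. \textbf{215} (2012), no. 1011.

\bibitem[BG]{BG} W. Bruns and J. Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings}, Algebr. Represent. Theory \textbf{6} (2003), 139--168.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics \textbf{39}, Cambridge University Press, 1998.

\bibitem[HaN]{HaN} N. Hanihara and Y. Nakajima, \emph{Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.

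\bibitem[HHN]{HHN} M. Hashimoto, T. Hibi, and A. Noma, \emph{Divisor class groups of affine semigroup rings associated with distributive lattices}, J. Algebra \textbf{149} (1992), 352--357.

\bibitem[Hib]{Hibi} T. Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. \textbf{11}, North-Holland, 1987, 93--109.

\bibitem[HiN]{HiN} A. Higashitani and Y. Nakajima, \emph{Conic divisorial ideals of Hibi rings and their applications to non-commutative crepant resolutions}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No. 78.

\bibitem[IW]{IW} O. Iyama and M. Wemyss, \emph{Maximal modifications and Auslander-Reiten duality for non-isolated singularities}, Invent. Math. \textbf{197} (2014), 521--586.

\bibitem[Mat]{Mat} K. Matsushita, \emph{Conic divisorial ideals of toric rings and applications to Hibi rings and stable set rings}, arXiv:2210.02031.

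\bibitem[Nak]{Nak} Y. Nakajima, \emph{Non-commutative crepant resolutions of Hibi rings with small class group}, J. Pure Appl. Algebra \textbf{223} (2019), 3461--3484, arXiv:1801.05139.

\bibitem[RR]{RR} M. L. Reyes and D. Rogalski, \emph{Graded twisted Calabi-Yau algebras are generalized Artin-Schelter regular}, Nagoya Math. J. \textbf{245} (2022), 100--153.

\bibitem[SmVdB]{SmVdB} K. E. Smith and M. Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. (3) \textbf{75} (1997), 32--62.

\bibitem[\v{S}pVdB1]{SpVdB} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem[\v{S}pVdB2]{SpVdB_toric} \v{S}. \v{S}penko and M. Van den Bergh, \emph{Non-commutative crepant resolutions for some toric singularities I}, Int. Math. Res. Not. IMRN (2020), no. 21, 8120--8138.

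\bibitem[Tom]{Tom} R. Tomonaga, \emph{Non-commutative crepant resolutions of toric singularities with divisor class group of rank one}, arXiv:2510.26252.

\bibitem[VdB1]{VdB1} M. Van den Bergh, \emph{Cohen-Macaulayness of semi-invariants for tori}, Trans. Amer. Math. Soc. \textbf{336} (1993), 557--580.

\bibitem[VdB2]{VdB2} M. Van den Bergh, \emph{Non-commutative crepant resolutions}, The Legacy of Niels Henrik Abel, Springer, 2004, 749--770.

\end{thebibliography}

\end{document}
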